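# In-flight Nulling of Magnetic Force Noise in LISA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagnostics subsystem of LISA Pathfinder was built to estimate the magnetic force noise on the test masses, and its accuracy was limited by poor knowledge of the field inside them. We show that the coupling can instead be cancelled with static coil currents, set from the response of the test mass itself. For a conducting cube with arbitrary remanent magnetisation, 2(n+1)(n+3) currents are necessary and sufficient to cancel the linear force, eddy currents included, from all ambient fields of polynomial degree at most n. Six currents suffice for the interplanetary field. We also give a trimming rule that needs no magnetometers and no values for the magnetic parameters. With K coils and exact feedthrough data it reduces the worst-case coupling to exp(−c√K), either for uniform remanence or, for arbitrary remanence, in the low-frequency limit. No K coils can guarantee better than exp(−C√K). With Pathfinder parameters and stated engineering assumptions, the dominant magnetic noise falls by a factor of about 150. All results are analytical.

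## 1. Introduction

LISA will detect gravitational waves by tracking freely falling test masses (TMs), whose stray acceleration must stay near 3 fm s⁻² Hz⁻¹ᐟ² at 1 mHz. Magnetic forces are among the disturbances that LISA Pathfinder (LPF) was equipped to identify. The plan of Lobo *et al.* [1] was to measure *feedthrough* coefficients with coil injections and combine them with fields extrapolated from four magnetometers. They quoted extrapolation errors of 10% to 40%.

Later work improved the estimate. Díaz-Aguiló *et al.* [2] predicted an error of about 15% on the total magnetic contribution. With eight sensors and simulated spacecraft sources, Mateos *et al.* [3] reconstructed the gradient to 2–3%.

The flight data [4, 5] showed a further difficulty. The dominant noise,

$$S_a^{1/2}(0.1\ {\rm mHz})=1.01^{+0.73}_{-0.24}\ {\rm fm\,s^{-2}\,Hz^{-1/2}},\tag{1}$$

came from interplanetary fluctuations acting on a static gradient of about 7.4 µT/m. This gradient was attributed to thermistors 13 mm from the TM, much closer than any magnetometer. Its uncertainty sets the error in (1), and the remedy proposed in [4] is to remove its source.

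Active compensation has been considered by Ye *et al.* [6], who use coils to counter the field and gradient inferred from distributed magnetometers. Two other precedents are close to our method. Stray electrostatic fields are compensated by adjusting DC voltages until the response to a modulation vanishes [7]. In LPF, the response to one modulated coil was measured as a function of its DC offset, in order to find the remanent moment [5].

We apply the null principle of [7] to the full magnetic force. The obstacle is that coils control only source-free fields, whereas the coupling involves an unknown distribution of magnetisation and eddy currents inside the TM. We show that coils nevertheless suffice, count how many are needed, and bound what remains when they are set from noisy data. To our knowledge these results are new.

## 2. Magnetic compensation

The TM is the cube $\mathcal T=[-\ell,\ell]^3$, of volume $V$. The sensitive axis is $x$, and $S_\pm$ are the faces $x=\pm\ell$. The TM has uniform susceptibility $\chi\ne0$ and conductivity $\sigma>0$, and we put $\kappa=\chi/\mu_0$. Its remanent magnetisation $\mathbf M$ is any integrable vector function, so ferromagnetic inclusions are allowed.

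By a *field* we mean the gradient of a function harmonic near $\mathcal T$. The polynomial fields of degree at most $n$ form a space $\mathcal P_n$ of dimension

$$d_n=(n+1)(n+3).$$

### 2.1 Noise nulling philosophy

For a field $\mathbf h$, let $\mathbf J_{\mathbf h}$ be the unique square-integrable solution in $\mathcal T$ of

$$\nabla\times\mathbf J_{\mathbf h}=\mathbf h,\qquad \nabla\cdot\mathbf J_{\mathbf h}=0,\qquad \mathbf J_{\mathbf h}\cdot\mathbf n=0\ \text{ on }\partial\mathcal T .$$

By Faraday's law, an applied field $\mathbf B$ drives the eddy current $-\sigma\mathbf J_{\dot{\mathbf B}}$. The force along $x$ is therefore

$$F=\int_{\mathcal T}\mathbf M\cdot\partial_x\mathbf B+\frac\kappa2\,Q(\mathbf B,\mathbf B)-\sigma W(\dot{\mathbf B},\mathbf B),\tag{2}$$

where

$$Q(\mathbf b,\mathbf h)=\int_{\mathcal T}\partial_x(\mathbf b\cdot\mathbf h)=\int_{S_+}\mathbf b\cdot\mathbf h-\int_{S_-}\mathbf b\cdot\mathbf h,\qquad W(\mathbf h,\mathbf b)=\int_{\mathcal T}(\mathbf J_{\mathbf h}\times\mathbf b)_x .$$

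The first two terms of (2) are the force law of [1], with inhomogeneous remanence. We neglect self-screening, whose relative size is of order $|\chi|+\mu_0\sigma\ell^2\omega$, a few times $10^{-5}$ at 1 mHz. All theorems below refer to (2).

Let the static field be $\mathbf B=\mathbf B_0+\mathbf b$, the sum of an unknown background and a *bias* from the coils. An added field $\mathbf h\cos\omega t$ produces at frequency $\omega$ exactly the force ${\rm Re}[\gamma_{\mathbf B}(\mathbf h)e^{i\omega t}]$, where

$$\gamma_{\mathbf B}(\mathbf h)=\int_{\mathcal T}\mathbf M\cdot\partial_x\mathbf h+\kappa Q(\mathbf B,\mathbf h)-i\omega\sigma W(\mathbf h,\mathbf B).\tag{3}$$

This feedthrough is affine in the bias currents, and an injection measures it directly. If its real and imaginary parts vanish at one nonzero frequency, they vanish at all frequencies.

We shall use two properties of $W$. First, $\int\mathbf J_{\mathbf h}=0$, so $W(\mathbf h,\mathbf B)=0$ for uniform $\mathbf B$. Second, the lowest cavity eigenvalue of the cube is $\pi^2/2\ell^2$, which gives

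$$\|\mathbf J_{\mathbf h}\|_{L^2}\le(\sqrt2\,\ell/\pi)\,\|\mathbf h\|_{L^2}.\tag{4}$$

### 2.2 Uniform fluctuations

The interplanetary field is uniform over the TM, and its null can be written down explicitly. Let $(i,j,k)$ be a permutation of the axes. Let $T_i(x_j,x_k)$ be the Prandtl torsion function of the square cross-section, so that $-\Delta T_i=1$ with zero boundary values. Then $\mathbf J_{\mathbf e_i}=\nabla\times(T_i\mathbf e_i)$, and integration by parts gives

$$\gamma_{\mathbf B}(\mathbf e_i)=\kappa V\langle\partial_xB_i\rangle-i\omega\sigma\Big(\int_{\mathcal T}T_i\Big)\langle\partial_xB_i\rangle_i .$$

Here $\langle\cdot\rangle$ is the volume average and $\langle\cdot\rangle_i$ is the average with weight $T_i$. Six averages must therefore vanish. Cancelling the gradient at the centre of the TM does not in general achieve this, especially with nearby sources.

Since $\partial_x$ maps harmonic polynomials onto harmonic polynomials, we can choose a polynomial bias with

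$$\partial_x\mathbf b=\sum_i\Big\{\alpha_i\mathbf e_i+\tfrac13\beta_i\nabla\big[x_i(2x_i^2-3x_j^2-3x_k^2)\big]\Big\}.$$

By parity, $\langle\partial_xb_i\rangle=\alpha_i$ and $\langle\partial_xb_i\rangle_i=\alpha_i+\tau\beta_i$, with $\tau=2(\ell^2/3-\langle x_j^2\rangle_i)$. The maximum principle, applied to $\partial_jT_i$ on a half-square, shows that $T_i$ decreases strictly with $|x_j|$. Hence $\tau>0$, and the null is

$$\alpha_i=-\langle\partial_xB_{0i}\rangle,\qquad \beta_i=\frac{\langle\partial_xB_{0i}\rangle-\langle\partial_xB_{0i}\rangle_i}{\tau}.\tag{5}$$

### 2.3 Higher multipoles

Spacecraft sources produce nonuniform fluctuations, which also couple to the moments of $\mathbf M$. An exact null still exists at every order.

**Theorem 1.** *Fix $n\ge0$ and a nonempty open region $\Omega$ outside the TM. For almost every choice of $2d_n$ dipole coils in $\Omega$, and for every $\mathbf M$ and $\mathbf B_0$, there is a unique set of static currents such that*

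$$\gamma_{\mathbf B_0+\mathbf b}(\mathbf h)=0\quad\text{for all }\mathbf h\in\mathcal P_n\text{ and all }\omega.$$

*No fixed set of fewer than $2d_n$ coils, of any shape, can cancel this coupling for every $\mathbf M$ and $\mathbf B_0$.*

Thus 6 currents cancel the coupling to uniform fields, and 16 also cancel all five gradients. Suppose that the sources of $\mathbf h$ lie beyond a distance $R\ge4\ell$. Taylor expansion shows that the remaining coupling is $O((\ell/R)^{n+1})$ times the maximum of $|\mathbf h|$ inside that radius.

*Proof.* Consider the linear map

$$L:\mathbf b\mapsto\big(Q(\mathbf b,\cdot),\,W(\cdot,\mathbf b)\big)\big|_{\mathcal P_n}\in\mathbb R^{2d_n}.$$

We claim that the images of dipole fields from $\Omega$ span $\mathbb R^{2d_n}$. It suffices to show that if $\mathbf h,\mathbf h'\in\mathcal P_n$ satisfy

$$Q(\mathbf b,\mathbf h)+W(\mathbf h',\mathbf b)=0\tag{6}$$

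for all these dipole fields, then $\mathbf h=\mathbf h'=0$.

Put $\mathbf J=\mathbf J_{\mathbf h'}$. Its components are harmonic. They are smooth up to the open faces, because $\mathbf J$ differs from a polynomial by the gradient of a Neumann solution with polynomial data on each face. The left side of (6) is $\int\mathbf b\cdot d\boldsymbol\mu$, where

$$\boldsymbol\mu=(\mathbf e_x\times\mathbf J)\,1_{\mathcal T}+\mathbf h\,(\delta_{S_+}-\delta_{S_-}).$$

Let $U$ be the decaying scalar potential of this dipole distribution, so that $\Delta U=\nabla\cdot\boldsymbol\mu$. Equation (6) says that $\nabla U=0$ in $\Omega$. By analyticity, $U=0$ everywhere outside the cube. The interior equation and the jump relations then give

$$\begin{aligned}\Delta U&=-h'_x&&\text{inside }\mathcal T,\\ U=-h_x,\quad\partial_xU&=\partial_xh_x&&\text{on }S_+,\\ U=0,\quad\partial_yU&=-J_z&&\text{on }y=\pm\ell,\\ U=0,\quad\partial_zU&=J_y&&\text{on }z=\pm\ell .\end{aligned}\tag{7}$$

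We use two elementary facts.

1. A function in the cube with polynomial Laplacian and polynomial Cauchy data on one face is a polynomial. Indeed, the Cauchy–Kovalevskaya series terminates, and the Cauchy problem has a unique solution.
2. A harmonic polynomial vanishing on two parallel planes is zero. Reflection makes it periodic, and hence constant, in the normal direction.

By the first two lines of (7) and fact 1, $U$ is a polynomial inside the cube. The third line shows that $J_z$ is a polynomial on the face $y=\ell$. On that face $J_y=0$, so $\partial_yJ_z=h'_x+\partial_zJ_y=h'_x$ is a polynomial too. By fact 1, $J_z$ is a polynomial throughout the cube. It vanishes on $z=\pm\ell$, so $J_z=0$ by fact 2.

The same argument gives $J_y=0$. Then $\partial_xJ_x=0$, with $J_x=0$ on $S_+$. Hence $\mathbf J=0$ and $\mathbf h'=0$.

Now $U$ is a harmonic polynomial inside the cube and vanishes on $y=\pm\ell$, so $U=0$. By (7), $h_x$ has zero Cauchy data and vanishes. Therefore $\mathbf h=\nabla\phi(y,z)$ for a harmonic polynomial $\phi$. Also $\nabla\cdot\boldsymbol\mu=\Delta U=0$, so $\boldsymbol\mu$ annihilates all gradients. Testing against $\nabla(x\phi)$ gives

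$$0=Q(\nabla(x\phi),\mathbf h)=\int_{\mathcal T}|\mathbf h|^2 .$$

This proves the claim.

Some $2d_n$ dipoles therefore have linearly independent images under $L$. The corresponding determinant is analytic in their positions and moments, so it is nonzero for almost every choice. By (3), the null condition prescribes the value of $L\mathbf b$, and it then has a unique solution.

With fewer than $2d_n$ coils, their images span a proper subspace. Take $\mathbf M=0$ and choose $\mathbf B_0$ with $L\mathbf B_0$ outside that subspace. No currents then give a null. ∎

By continuity, sufficiently small loops can replace the dipoles.

### 2.4 In-flight trimming

In flight, only the feedthroughs of the coils themselves can be measured, and only with errors. We now show that these measurements suffice to control *all* fields with sources outside the coil array.

Measure lengths in units of $\ell$, fields in a unit $B_*$, and forces in units of $|\kappa|\ell^2B_*^2$. Then $\kappa=\pm1$, and the eddy-current coefficient at the top frequency $\omega_0$ of the band is

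$$\nu=\mu_0\sigma\ell^2\omega_0/|\chi| .$$

We assume that $\nu\le\nu_0$ and $\int|\mathbf M|\le1$, and that $\mathbf B_0$ is source-free with $|\mathbf B_0|\le1$ within a distance $a>0$ of the cube. The coils lie on a sphere of radius $r>\sqrt3+a$. Static sources inside that sphere, such as the LPF thermistors, are thus allowed.

Write $\|\mathbf h\|_\rho=\sup_{|\mathbf x|<\rho}|\mathbf h|$ for fields that are source-free in that ball. The figure of merit is

$$\Gamma=\sup_{\|\mathbf h\|_r\le1}|\gamma_{\mathbf B_0+\mathbf b}(\mathbf h)|,$$

evaluated at $\omega_0$. It bounds the coupling at every lower frequency.

Take a quadrature rule on the unit sphere with nodes $\boldsymbol\xi_j$ and positive weights $w_j$ summing to one, exact through degree $2N$. The Gauss–Legendre product rule has $K=(N+1)(2N+1)$ nodes. Place a radial dipole at each $r\boldsymbol\xi_j$. Its field, suitably normalised, is

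$$\mathbf b_j=\nabla\Big[r\sum_{l\ge1}(l+1)(|\mathbf x|/r)^lP_l(\hat{\mathbf x}\cdot\boldsymbol\xi_j)\Big].\tag{8}$$

A real drive vector $s$ produces the bias $\mathbf b[s]=\sum_jw_js_j\mathbf b_j$. For $K$-vectors we use the norm $|s|^2=\sum_jw_j|s_j|^2$.

The coil feedthroughs $f_j(s)=\gamma_{\mathbf B_0+\mathbf b[s]}(\mathbf b_j)$ have the form $f(s)=f^0+Hs$. Injections at $K+1$ bias settings give estimates $\hat f^0$ and $\hat H$. Suppose that their errors, in vector and operator norm, are at most $\varepsilon$. Fix $q\in(\sqrt3/r,1)$ and put $\delta=\varepsilon+q^N$, which we take to be at most 1. The *trimming rule* is the regularised fit

$$\hat s\in\arg\min_s\big\{|\hat f^0+\hat Hs|+\delta|s|\big\}.\tag{9}$$

**Theorem 2.** *There are positive constants $C$ and $\theta$, depending only on $a,r,q,\nu_0$, with the following properties.*

*(a) If $\mathbf M$ is uniform, the rule (9) gives $\Gamma\le C(\varepsilon+q^N)^\theta$.*

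*(b) For arbitrary $\mathbf M$, it gives $\Gamma\le C(\varepsilon+q^N+\nu)^\theta$.*

*(c) For any $K\ge1$ coils, of any shape and anywhere outside the TM, there is an admissible $\mathbf B_0$, with $\mathbf M=0$, for which every choice of currents leaves $\Gamma\ge e^{-C\sqrt K}$.*

Since $N\simeq\sqrt{K/2}$, the optimal coupling with exact data is $\exp(-\Theta(\sqrt K))$ in case (a), and also in case (b) as $\nu\to0$.

The proof uses two known results. Its duality step is of the kind used for quantitative Runge approximation by Rüland and Salo [10]. Fix $\rho\in(\sqrt3,r)$. Below, $\|\cdot\|_{C^1}$ is taken on $\mathcal T$, and $C$ may change from line to line.

**Approximation.** Let $E$ be compact with connected complement. A function harmonic on a fixed neighbourhood of $E$ is approximated on $E$ by harmonic polynomials at a geometric rate that depends only on $E$ and the neighbourhood. This is a theorem of Andrievskii and of Bagby and Levenberg; see [8, §6]. The uniform boundedness principle makes the constant uniform over functions bounded by 1.

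We apply it to slight thickenings of $E=\mathcal T$ and $E=S_+\cup S_-$, so that gradients converge too. For a harmonic gradient $\mathbf g$ bounded by 1 on a fixed neighbourhood of $E$, we obtain $\mathbf p_k\in\mathcal P_k$ with

$$\sup_E|\mathbf g-\mathbf p_k|\le Cq_0^k,\qquad\|\mathbf p_k\|_r\le CA^k,\tag{10}$$

where $q_0<1<A$. The second inequality is Chebyshev's growth bound for a polynomial bounded on a small ball.

**Stability.** There is $\alpha\in(0,1]$ such that

$$\|\mathbf h\|_\rho\le1\ \Longrightarrow\ \|\mathbf h\|_{C^1}\le C\|\mathbf h\|_{L^2(S_+)}^\alpha .\tag{11}$$

This is interior Hölder stability for the Cauchy problem, followed by propagation of smallness [9]. We apply it to the potential of $\mathbf h$, normalised to have zero mean on $S_+$, whose Cauchy data are controlled by $\mathbf h|_{S_+}$.

*Proof of Theorem 2.*

*Step 1: the coils reproduce any ambient field.* Let $\|\mathbf h\|_r\le1$, and write $\mathbf h=\nabla\sum_{l\ge1}\phi_l$ with $\phi_l$ harmonic and homogeneous of degree $l$. The potential is bounded by $r$ in the ball. Set

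$$v_j=\sum_{l=1}^N\frac{2l+1}{l+1}\,\frac{\phi_l(r\boldsymbol\xi_j)}r .$$

Exactness of the quadrature and Parseval's identity give $|v|\le2$. By the addition theorem, the potentials of $\mathbf b[v]$ and $\mathbf h$ agree through degree $N$. On the cube, each remaining term and its first two derivatives are bounded by a fixed power of $l$ times $(\sqrt3/r)^l$. Hence

$$\|\mathbf h-\mathbf b[v]\|_{C^1}\le Cq^N.\tag{12}$$

*Step 2: the rule competes with any bias.* Equation (8) gives $\|\mathbf b_j\|_\rho\le C$. Together with (3) and (4), this yields

$$|\gamma_{\mathbf B_0+\mathbf b[s]}(\mathbf e)|\le C(1+|s|)\|\mathbf e\|_{C^1}$$

for every field $\mathbf e$. By (12), it follows that $\Gamma(s)\le2|f(s)|+Cq^N(1+|s|)$. Using the error bounds on the data and the minimality of $\hat s$, we obtain, for every $s$,

$$\Gamma(\hat s)\le C\big[\,|\hat f^0+\hat H\hat s|+\delta|\hat s|+\delta\,\big]\le C\big[\,|f(s)|+\delta(1+|s|)\,\big].$$

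Given any polynomial field $\mathbf b$, use Step 1 to choose $s$ with $|s|\le2\|\mathbf b\|_r$ and $\|\mathbf b-\mathbf b[s]\|_{C^1}\le Cq^N\|\mathbf b\|_r$. Then

$$\Gamma(\hat s)\le C\Big[\sup_{\|\mathbf h\|_\rho\le1}|\gamma_{\mathbf B_0+\mathbf b}(\mathbf h)|+\delta(1+\|\mathbf b\|_r)\Big].\tag{13}$$

*Step 3: uniform remanence.* The uniform field $\mathbf B^\star=-\mathbf M/\kappa$ makes (3) vanish for every $\mathbf h$. Apply (10) on the cube to $\mathbf B^\star-\mathbf B_0$, and put $\mathbf b=\mathbf p_k$ in (13). This gives $\Gamma(\hat s)\le C(q_0^k+\delta A^k)$. Taking $k=\lfloor\log(1/\delta)/\log(A/q_0)\rfloor$ proves (a).

*Step 4: the form $Q$ detects every field.* Define the seminorm

$$[\mathbf h]_k=\max\{Q(\mathbf p,\mathbf h):\mathbf p\in\mathcal P_k,\ \|\mathbf p\|_r\le1\}.$$

Let $\|\mathbf h\|_\rho=1$, and apply (10) to the function equal to $\mathbf h$ near $S_+$ and to $-\mathbf h$ near $S_-$. Then

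$$Q(\mathbf p_k,\mathbf h)=\int_{S_+\cup S_-}|\mathbf h|^2+O(q_0^k),$$

so $\|\mathbf h\|^2_{L^2(S_+)}\le C(q_0^k+A^k[\mathbf h]_k)$. Insert this in (11), and use $(1+u)^{\alpha/2}\le1+u$ for $u\ge0$. By homogeneity,

$$\|\mathbf h\|_{C^1}\le Cq_1^k\big(\|\mathbf h\|_\rho+A_1^k[\mathbf h]_k\big),\qquad q_1=q_0^{\alpha/2},\quad A_1=A/q_0 .\tag{14}$$

*Step 5: arbitrary remanence.* The functional $\Lambda={\rm Re}\,\gamma_{\mathbf B_0}$ satisfies $|\Lambda(\mathbf h)|\le C\|\mathbf h\|_{C^1}$. By (14) and the Hahn–Banach theorem, it splits as $\Lambda=\Lambda_1+\Lambda_2$ with

$$|\Lambda_1(\mathbf h)|\le Cq_1^k\|\mathbf h\|_\rho,\qquad|\Lambda_2(\mathbf h)|\le C(q_1A_1)^k[\mathbf h]_k .$$

The seminorm $[\cdot]_k$ is the support function of a finite-dimensional compact convex set of functionals. It follows that $\Lambda_2=-\kappa Q(\mathbf b,\cdot)$ for some $\mathbf b\in\mathcal P_k$ with $\|\mathbf b\|_r\le C(q_1A_1)^k$.

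With this bias, the real part of the feedthrough is $\Lambda_1$. Its imaginary part is at most $C\nu(1+\|\mathbf b\|_r)\|\mathbf h\|_\rho$. Since $q_1A_1>1$, equation (13) gives

$$\Gamma(\hat s)\le Cq_1^k\big[1+(\delta+\nu)A_1^k\big].$$

Take the largest $k$ with $(\delta+\nu)A_1^k\le1$, or $k=0$ if there is none. This proves (b).

*Step 6: the lower bound.* Let $\mathbf b_1,\dots,\mathbf b_K$ now be arbitrary coil fields, and put $n=\lfloor\sqrt K\rfloor$. Since $d_n>K$, there is $\mathbf h\in\mathcal P_n$ with $\|\mathbf h\|_r=1$ and $Q(\mathbf b_j,\mathbf h)=0$ for every $j$.

Polynomial growth gives $\|\mathbf h\|_{C^1}\ge e^{-Cn}$. Choose $k=O(n)$ so that the first term on the right of (14) is at most half of this lower bound. Then $[\mathbf h]_k\ge e^{-C'n}$.

Take $\mathbf M=0$, and let $\mathbf B_0$ be the polynomial attaining $[\mathbf h]_k$. It is admissible because $r>\sqrt3+a$. For every choice of currents, $|{\rm Re}\,\gamma(\mathbf h)|=[\mathbf h]_k$. This proves (c). ∎

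The rule does not require calibrated coils. Unknown gains between fixed positive bounds only rescale the $v_j$ and change $C$. This is useful because the LPF coil fields differed from prediction by about 12% [5].

## 3. Expected performance

The constants in Theorem 2 are not explicit, but the six-current null of Section 2.2 admits a direct error budget.

Suppose that three probe windings approximate uniform fields. For each unit vector $\mathbf h$, the corresponding probe field is $\mathbf h+\mathbf e$, with $|\mathbf e|\le\eta$ and $\ell|\partial_x\mathbf e|\le\eta$ on the cube. Trim the six bias currents until the probe responses vanish. Let $\Delta$ be the norm of the three true probe feedthroughs left by measurement noise.

Let $\bar M=\int|\mathbf M|$. Let $\bar B$ bound the rms value of the total static field, both on $S_+\cup S_-$ and in the cube. Since $\gamma(\mathbf h)=\gamma(\mathbf h+\mathbf e)-\gamma(\mathbf e)$, equations (3) and (4) give

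$$|\gamma(\mathbf h)|\le\Delta+\frac\eta\ell\Big[|\kappa|V\big(1+\tfrac\nu2\big)\bar B+\bar M\Big].\tag{15}$$

The flight values [4, 5] are $\ell=23$ mm, mass 1.928 kg, $\chi=-3.37\times10^{-5}$ and gradient $G=7.4$ µT/m. The uncompensated coupling $|\kappa|VG$ then corresponds to $1.0\times10^{-8}$ m s⁻² T⁻¹. We make the following assumptions:

- $\bar B\le2$ µT, about five times the measured background component.
- $\bar M\le4$ nA m², about sixteen times the measured net moment.
- $\sigma=3.3\times10^6$ S/m, so that $\nu=0.04$ at 0.1 mHz.
- Each probe is driven with amplitude 5 µT at 5 mHz for $t=4\times10^4$ s, in acceleration noise $S^{1/2}=2$ fm s⁻² Hz⁻¹ᐟ². LPF attained this noise level [11].

A demodulated amplitude has standard deviation $\sqrt{S/t}$, which here is $2\times10^{-12}$ m s⁻² T⁻¹ per axis. The quadrature error is fifty times smaller when referred to 0.1 mHz. Once the trimming corrections have become small, so that errors in the response matrix no longer matter, (15) becomes

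$$\frac{|\gamma(\mathbf h)|}{|\kappa|VG}\lesssim3.5\times10^{-4}+21\,\eta ,\tag{16}$$

where the first term is an rms statistical error.

For probes uniform to $\eta=3\times10^{-4}$, the coupling falls to 0.7% of its flight value. With the same ambient spectrum, the noise (1) becomes about **0.007 fm s⁻² Hz⁻¹ᐟ² per test mass**. Subtracting the noise with a coupling known to 15% [2] would leave 0.15 in the same units. Even a 2% gradient reconstruction [3], if it could be extended to sources as close as the thermistors, would leave 0.02. The next magnetic term is the gradient noise of about 0.014 estimated in [4], which the sixteen-current null cancels.

These figures are conditional design estimates, not measurements. A drift $\delta G$ of the static gradient restores a fraction $\delta G/G$ of the coupling. Keeping the level above therefore requires stability to a few tens of nT/m, or periodic retrimming.

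## 4. Conclusion

The coil injections introduced in [1] to estimate magnetic noise can also be used to remove it. For a cubic test mass, an exact null exists at every multipole order, whatever the remanence and with eddy currents included, and it takes exactly $2(n+1)(n+3)$ currents. Measured feedthroughs alone determine a bias whose worst-case coupling has the optimal root-exponential dependence on the number of coils, for uniform remanence or in the low-frequency limit.

The null concerns the linear force along the sensitive axis. Forces quadratic in the fluctuations, including down-converted high-frequency fields, remain. High-order nulls may also require large currents. Finally, Theorem 2(b) retains an eddy-current floor for inhomogeneous remanence. Theorem 1 removes it at each fixed multipole order, but we have not proved a rate for that removal which is uniform in the order.
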